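\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\iA}{\mathcal{A}}
\newcommand{\iD}{\mathcal{D}}
\newcommand{\iE}{\mathcal{E}}
\newcommand{\iF}{\mathcal{F}}
\newcommand{\iG}{\mathcal{G}}
\newcommand{\iH}{\mathcal{H}}
\newcommand{\iK}{\mathcal{K}}
\newcommand{\iL}{\mathcal{L}}
\newcommand{\iN}{\mathcal{N}}
\newcommand{\iP}{\mathcal{P}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
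\newcommand{\om}{\omega}
\newcommand{\si}{\sigma}
\newcommand{\su}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\rest}{{\restriction}}
\newcommand{\dn}{{\downarrow}}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\non}{non}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\rk}{rk}

\title{How complicated must monotone Borel hulls be?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Elekes and M\'ath\'e proved that under the Continuum Hypothesis the measurable
subsets of $[0,1]$ have Borel hulls that depend monotonically on the set. We
give a necessary and sufficient condition, in ZFC, for the existence of such
hulls, both for the measurable sets and for the nullsets. It follows that
whenever monotone Borel hulls exist, so do monotone $G_{\de\si}$ hulls. This
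class is optimal: consistently, all sets have monotone $G_{\de\si}$ hulls,
while not even the nullsets have monotone $F_{\si\de}$ hulls.

If $\add(\iN)=\cof(\iN)$, then $G_{\de\si}$ can be improved to $G_\de$. We
deduce that all sets have monotone $G_\de$ hulls if $\cof(\iN)=\om_1$, and that
this is also consistent with $\add(\iN)$ being arbitrarily large.
\end{abstract}

\section{Introduction}

We begin with the terminology, which follows \cite{EM}.

\begin{notation}
Put $X=[0,1]$. Lebesgue measure and outer measure are $\la$ and $\la^*$. The
families of null, measurable and $G_\de$ subsets of $X$ are $\iN$, $\iL$ and
$\iG_\de$. A \emph{rational interval} is the trace on $X$ of an open interval
with rational endpoints. As usual, $\non(\iN)$ is the least size of a non-null
set, $\add(\iN)$ is the least size of a family of nullsets with non-null union,
and $\cof(\iN)$ is the least size of a cofinal subfamily of $(\iN,\su)$.
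\end{notation}

\begin{definition}
A \emph{hull} of $A\su X$ is a set $H$ with $A\su H\su X$ and
$\la^*(H)=\la^*(A)$. For $\iD,\iH\su\iP(X)$, a \emph{monotone $\iH$ hull
operation on $\iD$} is an inclusion preserving map $\varphi:\iD\to\iH$ that
sends each set to one of its hulls.
\end{definition}

Elekes and M\'ath\'e \cite{EM} showed that the Continuum Hypothesis (CH) yields
a monotone Borel, in fact $F_{\si\de\si}$, hull operation on $\iL$, that
$\add(\iN)=\cof(\iN)$ yields a monotone $G_\de$ hull operation on $\iN$, and
that in the Cohen model there is no monotone Borel hull operation on $\iN$.
Their main open problem \cite[Question 4.6]{EM} was whether a monotone $G_\de$
hull operation on $\iL$ can exist. We study a more general question.

\begin{question}\label{q:main}
Let $\iD=\iN$ or $\iD=\iL$. Exactly when is there a monotone Borel hull
operation on $\iD$? If there is one, can its values be confined to a fixed
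Borel class, and what is the least such class?
\end{question}

\begin{remark}
\mbox{}\par
\begin{enumerate}
\item
Balcerzak and Filipczak \cite{BF} obtained the category analogues of the
independence results of \cite{EM}. Ros{\l}anowski and Shelah \cite{RS} showed
that the null and meager ideals may have monotone Borel hulls without being
generated by towers. Filipczak, Ros{\l}anowski and Shelah \cite{FRS} proved
that monotone Borel hulls for the meager sets yield monotone Borel hulls for
the sets with the Baire property.

\item
Closure in the density topology is a monotone $\iL$ hull operation on $\iP(X)$
\cite[Lemma 3.1 and Statement 3.2]{EM}. Composing with it turns a monotone
$\iH$ hull operation on $\iL$ into one on $\iP(X)$. We use this without further
mention.
\end{enumerate}
\end{remark}

We answer Question \ref{q:main} as follows. In Section \ref{s:borel} we prove
in ZFC that the existence of a monotone Borel hull operation is equivalent to a
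Lindel\"of type covering property, and also to the existence of a monotone
$G_{\de\si}$ hull operation (Theorem \ref{t:main}). In Section \ref{s:gd} we
replace $G_{\de\si}$ by $G_\de$ when $\add(\iN)=\cof(\iN)$. As a corollary, the
hypothesis CH in the theorem of Elekes and M\'ath\'e can be weakened to
$\cof(\iN)=\om_1$ while the conclusion is strengthened to $G_\de$ hulls. In
Section \ref{s:forcing} we show that $\cof(\iN)=\om_1$ is not necessary, and
that in ZFC the class $G_{\de\si}$ cannot be improved
(Theorem \ref{t:sharp}). Section \ref{s:conc} lists some problems that remain.

\section{Monotone Borel hulls}\label{s:borel}

In (3) and (4) below the map $h$ is not required to be monotone.

\begin{theorem}\label{t:main}
Let $\iD=\iN$ or $\iD=\iL$. The following are equivalent.
\begin{enumerate}
\item[(1)] There is a monotone Borel hull operation on $\iD$.
\item[(2)] There is a monotone $G_{\de\si}$ hull operation on $\iD$.
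\item[(3)] One can choose a hull $h(A)$ of each $A\in\iD\cap\iG_\de$ so that
every uncountable $\iF\su\iD\cap\iG_\de$ has a member $A$ with
$\bigcap(\iF\sm\{A\})\su h(A)$.
\item[(4)] One can choose a hull $h(A)$ of each $A\in\iD\cap\iG_\de$ so that
every $\iF\su\iD\cap\iG_\de$ has a countable subfamily $\iF_0$ with
$\bigcap\iF_0\su h(A)$ for all $A\in\iF$.
\end{enumerate}
\end{theorem}

The proof takes several lemmas, and it is convenient to pass to complements.
Let
\[
\iK=\{X\sm A: A\in\iD\cap\iG_\de\}.
\]
Thus $\iK$ consists of all $F_\si$ sets if $\iD=\iL$, and of the conull $F_\si$
sets if $\iD=\iN$.

\begin{definition}
A \emph{thinning} of $\iA\su\iK$ assigns to each $K\in\iA$ a set $K'\su K$ with
$K\sm K'\in\iN$. With respect to a thinning, a sequence $(K_\xi)_{\xi<\om_1}$
in $\iA$ is
\begin{itemize}
\item \emph{discrete}, if $K_\xi'\not\su\bigcup_{\eta\ne\xi}K_\eta$ for every $\xi$;
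\item \emph{right-separated}, if $K_\xi'\not\su\bigcup_{\eta<\xi}K_\eta$ for every $\xi$.
\end{itemize}
The thinning is \emph{Lindel\"of} if there is no right-separated sequence.
Equivalently, every $\iF\su\iA$ has a countable subfamily $\iF_0$ with
$\bigcup_{K\in\iF}K'\su\bigcup\iF_0$.
\end{definition}

So (3) says that $\iK$ has a thinning without discrete sequences, and (4) says
that $\iK$ has a Lindel\"of thinning. A right-separated sequence is injective,
and its uncountable subsequences are right-separated.

We shall often use that a function $f$ from an infinite regular cardinal into
the ordinals is nondecreasing on a cofinal set, namely on
$\{\al: f(\al)\le f(\beta)\text{ for all }\beta\ge\al\}$. Hence it is constant
or strictly increasing on a cofinal set.

The first lemma is a variant of the classical fact that a disjoint family in a
Polish space is countable if all its subfamilies have Borel unions
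(cf.~\cite{Ha}).

\begin{lemma}\label{l:13}
(1) implies (3).
\end{lemma}

\begin{proof}
Let $\varphi$ be a monotone Borel hull operation on $\iN$ if $\iD=\iN$, and on
$\iP(X)$ if $\iD=\iL$. Put $k(S)=X\sm\varphi(X\sm S)$ whenever this is defined,
and $k(\emptyset)=\emptyset$. Then $k$ is monotone, $k(S)$ is a Borel subset of
$S$, and $K'=k(k(K))$ is a thinning of $\iK$.

Suppose that there is a discrete sequence. Fix a non-analytic set $Y\su X$ of
size $\om_1$. (Under CH any non-analytic set will do, and otherwise any set of
size $\om_1$.) Reindex the sequence as $(K_y)_{y\in Y}$ and pick
$x_y\in K_y'\sm\bigcup_{t\ne y}K_t$. Consider the Borel sets
\[
B=k\Big(\bigcup_{y\in Y}k(K_y)\Big),\qquad
B_I=k\Big(\bigcup_{y\in Y\cap I}K_y\Big),
\]
where $I$ runs over the rational intervals. We claim that for $t\in X$
\[
t\in Y\iff \exists x\in B\ \ \forall I\ (x\in B_I\Rightarrow t\in I).
\]
If $t\in Y$, then $x_t\in k(k(K_t))\su B$. Moreover, $x_t\in B_I$ implies that
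$x_t\in K_y$ for some $y\in Y\cap I$, and this $y$ must be $t$. Conversely, let
$x$ witness the right hand side. As $x\in B$, there is $y\in Y$ with
$x\in k(K_y)$. Then $x\in B_I$, and so $t\in I$, for every $I$ containing $y$.
Hence $t=y$. The claim shows that $Y$ is analytic, a contradiction.
\end{proof}

The main step is to get from (3) to (4). Call $\iA\su\iK$ a \emph{base} if each
$K\in\iK$ is covered, up to a nullset, by countably many members of $\iA$ that
are contained in $K$.

\begin{lemma}\label{l:base}
There is a base of size at most $\cof(\iN)$. If some base has a Lindel\"of
thinning, then so does $\iK$.
\end{lemma}

\begin{proof}
Fix a cofinal family in $\iN$ consisting of $\cof(\iN)$ many $G_\de$ sets. If
$\iD=\iN$, their complements form a base. Let $\iD=\iL$. By a theorem of
Cicho\'n, Kamburelis and Pawlikowski \cite{CKP}, the measure algebra has a
dense subset of size $\cof(\iN)$. Choose a representative $B$ of each of its
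nonzero elements, and for every such $B$ and every $N$ in the cofinal family
choose a compact subset of $B\sm N$ of positive measure. Every measurable set
of positive measure contains one of these compact sets, so by exhaustion they
form a base.

If $A\mapsto A'$ is a Lindel\"of thinning of a base $\iA$, then
$K''=\bigcup\{A': A\in\iA,\ A\su K\}$ is a thinning of $\iK$. Suppose that
$x_\xi\in K_\xi''\sm\bigcup_{\eta<\xi}K_\eta$ for all $\xi<\om_1$. Choosing
$A_\xi\su K_\xi$ in $\iA$ with $x_\xi\in A_\xi'$, we get a right-separated
sequence in $\iA$, which is impossible.
\end{proof}

Next we exploit that $X$ and $X^2$ are isomorphic as measure spaces. The
underlying observation, that a right-separated sequence times a left-separated
one contains a discrete one, is standard in the theory of S- and L-spaces, for
which see \cite{Ro}.

\begin{lemma}\label{l:prod}
Assume (3). There are sets $K[N,z]\su K$ and nullsets $E(K,N)$, for $K\in\iK$,
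$N\in\iN$ and $z\in X$, with the following properties.
\begin{enumerate}
\item[(a)] If $N_0\su N_1$, then $K[N_1,z]\su K[N_0,z]$.
\item[(b)] If $z\notin E(K,N)$, then $K\sm K[N,z]\in\iN$.
\item[(c)] There is no sequence $(K_\xi,N_\xi,z_\xi)_{\xi<\om_1}$ such that for
every $\xi$
\[
\{z_\eta:\eta<\xi\}\su N_\xi\quad\text{and}\quad
K_\xi[N_\xi,z_\xi]\not\su\bigcup_{\eta<\xi}K_\eta .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a thinning of $\iK$ without discrete sequences, and put
\begin{equation}\label{e:k}
k(S)=\bigcup\{L': L\in\iK,\ L\su S\}\qquad(S\su X).
\end{equation}
This map is monotone and $k(S)\su S$. If $X\sm S\in\iD$, then $S$ contains a
member of $\iK$ of the same measure, so $S\sm k(S)\in\iN$. Let $\pi:X^2\to X$
be a measure preserving Borel isomorphism \cite[17.41]{Ke}, and define
\[
K[N,z]=\big\{x:\pi(x,z)\in k\big(\pi(K\times(X\sm N))\big)\big\}.
\]
Then (a) is clear, and Fubini's theorem provides the nullsets in (b).

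Given a sequence as in (c), pick
$x_\xi\in K_\xi[N_\xi,z_\xi]\sm\bigcup_{\eta<\xi}K_\eta$, and then
$L_\xi\in\iK$ with $\pi(x_\xi,z_\xi)\in L_\xi'$ and
$L_\xi\su\pi(K_\xi\times(X\sm N_\xi))$. If $\eta<\xi$ then $x_\xi\notin K_\eta$,
and if $\eta>\xi$ then $z_\xi\in N_\eta$. In both cases
$\pi(x_\xi,z_\xi)\notin L_\eta$. So $(L_\xi)$ is discrete, a contradiction.
\end{proof}

To apply (c) to a large family we need long increasing chains of nullsets that
escape prescribed nullsets. It turns out that (c) itself supplies them. For the
rest of this section let $\theta=\non(\iN)$, and note that $\cf\theta>\om$.

\begin{lemma}\label{l:escape}
Assume (3). There are nullsets $M(\iE,i)$, for $i<\theta$ and $\iE\su\iN$ with
$|\iE|<\cof(\iN)$, such that
\begin{enumerate}
\item[(i)] $M(\iE_0,i_0)\su M(\iE_1,i_1)$ whenever $\iE_0\su\iE_1$ and $i_0\le i_1$;
\item[(ii)] for every $\iE$ there is $i$ such that no member of $\iE$ contains
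$M(\iE,i)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each $E\in\iN$ fix a nonempty compact set $C_E\su X\sm E$ whose nonempty
relatively open subsets have positive measure. Let $\iF(\iE)\su\iK$ be the
family of conull $F_\si$ sets $K$ such that $K\cap C_E$ is meager in $C_E$ for
all $E\in\iE$. It decreases as $\iE$ increases.

We check that $\iF(\iE)\ne\emptyset$. There are fewer than $\cof(\iN)$ nonempty
sets of the form $P=C_E\cap I$, where $E\in\iE$ and $I$ is a rational interval.
Each has positive measure, so $X\sm(P+\QQ)$ is null. Hence some $Z\in\iN$ is
contained in none of the sets $X\sm(P+\QQ)$, which means that $Z+\QQ$ meets
every $P$. A null $G_\de$ set containing $(Z+\QQ)\cap X$ is therefore comeager
in $C_E$ for all $E\in\iE$, and its complement belongs to $\iF(\iE)$.

Fix a non-null set $W=\{w_j:j<\theta\}$, and let $W_i=\{w_j:j<i\}\in\iN$ for
$i<\theta$. Define
\[
M(\iE,i)=X\sm\bigcup\{K[W_i,z]: K\in\iF(\iE),\ z\in W\}.
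\]
This set is null by (b), applied to any $K\in\iF(\iE)$ and
$z\in W\sm E(K,W_i)$. Property (i) follows from (a).

Suppose that (ii) fails for $\iE$. We construct $K_\xi\in\iF(\iE)$,
$N_\xi\in\iN$ and $z_\xi\in W$ by recursion on $\xi<\om_1$. At stage $\xi$
choose $i<\theta$ with $\{z_\eta:\eta<\xi\}\su W_i$, put $N_\xi=W_i$, and take
$E\in\iE$ containing $M(\iE,i)$. By the Baire category theorem there is
$x\in C_E\sm\bigcup_{\eta<\xi}K_\eta$. Since $x\notin M(\iE,i)$, there are
$K_\xi\in\iF(\iE)$ and $z_\xi\in W$ with $x\in K_\xi[N_\xi,z_\xi]$. The
resulting sequence contradicts (c).
\end{proof}

\begin{lemma}\label{l:ind}
Assume (3). Then every $\iA\su\iK$ with $|\iA|\le\cof(\iN)$ has a Lindel\"of
thinning.
\end{lemma}

\begin{proof}
We use induction on $\mu=|\iA|$.

Suppose first that $\mu\le\theta$, and list $\iA$ without repetitions as
$\{K_\al:\al<\mu\}$. Recursively put $N_\al=\{z_\beta:\beta<\al\}$, which is
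null, and pick $z_\al\in X\sm E(K_\al,N_\al)$. Then
$K_\al'=K_\al[N_\al,z_\al]$ is a thinning. A right-separated sequence would
have an uncountable subsequence with increasing indices, contrary to (c).

Now let $\mu>\theta$. Write $\iA$ as an increasing union
$\bigcup_{\al<\cf\mu}\iA_\al$ with $|\iA_\al|<\mu$, and let $t_\al$ be a
Lindel\"of thinning of $\iA_\al$. For $\al<\cf\mu$ define recursively
\[
\iE_\al=\big\{E\big(K,M(\iE_\beta,i)\big):\beta<\al,\ K\in\iA_\beta,\ i<\theta\big\}.
\]
The recursion is legitimate, because
$|\iE_\al|\le|\al|\cdot|\iA_\al|\cdot\theta<\mu\le\cof(\iN)$. The families
$\iE_\al$ increase. By (ii) choose $i(\al)$ so that no member of $\iE_\al$
contains $M_\al=M(\iE_\al,i(\al))$. Let $S$ be a cofinal subset of $\cf\mu$ on
which $i(\al)$ is nondecreasing. By (i), the nullsets $M_\al$ $(\al\in S)$
increase.

For $K\in\iA$ let $\al(K)$ be the least $\al\in S$ with $K\in\iA_\al$, and let
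$\al^+(K)$ be the next element of $S$. Since
$E(K,M_{\al(K)})\in\iE_{\al^+(K)}$, we can pick
\[
z_K\in M_{\al^+(K)}\sm E(K,M_{\al(K)}).
\]
By (b), the formula $K'=t_{\al(K)}(K)\cap K[M_{\al(K)},z_K]$ defines a thinning
of $\iA$.

Suppose that $(K_\xi)_{\xi<\om_1}$ is right-separated. We may assume that
$\al(K_\xi)$ is constant or strictly increasing. The first case is impossible,
as each $t_\al$ is Lindel\"of. In the second case
$z_{K_\eta}\in M_{\al^+(K_\eta)}\su M_{\al(K_\xi)}$ for all $\eta<\xi$, and this
contradicts (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Trivially (2) implies (1), and (1) implies (3) by Lemma \ref{l:13}. Lemmas
\ref{l:base} and \ref{l:ind} show that (3) implies (4).

Assume (4), and define $k$ by \eqref{e:k} from a Lindel\"of thinning of $\iK$.
Let $X\sm S\in\iD$. Then $S\sm k(S)$ is null, so $X\sm k(S)\in\iD$. By the
Lindel\"of property $k(S)$ is covered by countably many members of $\iK$
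contained in $S$. Applying this to the iterates of $k$, we find $F_\si$ sets
$F_n$ with
\[
k^{n+1}(S)\su F_n\su k^n(S)\qquad(n<\om).
\]
Thus $k^\om(S)=\bigcap_n k^n(S)=\bigcap_nF_n$ is an $F_{\si\de}$ subset of $S$
of the same measure as $S$, and it depends monotonically on $S$. Hence
$\varphi(A)=X\sm k^\om(X\sm A)$ is a monotone $G_{\de\si}$ hull operation on
$\iD$.
\end{proof}

The proof also gives a simple necessary condition.

\begin{corollary}\label{c:chain}
If there is a monotone Borel hull operation on $\iN$, then some increasing
sequence of nullsets of length $\cf(\cof(\iN))$ has non-null union.
\end{corollary}

\begin{proof}
Write a cofinal subfamily of $\iN$ as an increasing union of families $\iE_\al$
$(\al<\cf(\cof(\iN)))$ of size less than $\cof(\iN)$. Choose $i(\al)$ by Lemma
\ref{l:escape}(ii), and take the sets $M(\iE_\al,i(\al))$ along a cofinal set
on which $i(\al)$ is nondecreasing.
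\end{proof}

\begin{remark}
After adding $\om_2$ random reals to a model of CH we have $\cof(\iN)=\om_2$,
and every non-null set has a non-null subset of size $\om_1$ (see \cite{LM}).
So Corollary \ref{c:chain} gives a proof that this model has no monotone Borel
hull operation on $\iN$, as is stated in the introduction of \cite{FRS}.
\end{remark}

\section{Monotone $G_\de$ hulls}\label{s:gd}

From now on $\iD=\iL$, so $\iK$ is the family of all $F_\si$ subsets of $X$.

\begin{theorem}\label{t:gd}
Assume that $\add(\iN)=\cof(\iN)$ and that there is a monotone Borel hull
operation on $\iL$. Then there is a monotone $G_\de$ hull operation on
$\iP(X)$. It can be chosen to be the closure operator of a topology finer than
the usual one, so that it is idempotent and preserves finite unions.
\end{theorem}

\begin{proof}
Let $\nu=\cof(\iN)$. By Theorem \ref{t:main} and Lemma \ref{l:base} there are a
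Lindel\"of thinning of $\iK$ and a base $\{K_\al:\al<\nu\}$. For finite
nonempty $s\su\nu$ let $K_s=\bigcap_{\al\in s}K_\al$. As $\add(\iN)=\nu$, we
can recursively choose increasing null $G_\de$ sets $N_\al$ $(\al<\nu)$ such
that $K_s\sm K_s'\su N_{\max s}$ for all $s$. Then
\[
U_s=K_s\sm N_{\max s}
\]
is an $F_\si$ subset of $K_s'$, and $U_s\cap U_t=U_{s\cup t}$.

We claim that every union of sets $U_s$ equals a countable subunion. Otherwise
there are $s_\xi$ and $x_\xi\in U_{s_\xi}\sm\bigcup_{\eta<\xi}U_{s_\eta}$ for
$\xi<\om_1$, and we may assume that $\max s_\xi$ is nondecreasing. For
$\eta<\xi$ we then have $x_\xi\notin N_{\max s_\eta}$, hence
$x_\xi\notin K_{s_\eta}$. So $(K_{s_\xi})$ is right-separated, a contradiction.

The sets $I$ and $I\cap U_s$, where $I$ is a rational interval, form a base of
a topology. By the claim all its open sets are $F_\si$, so the closure
$\varphi(A)$ of any $A\su X$ is $G_\de$. Let $H$ be a $G_\de$ hull of $A$. Up
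to a nullset, $X\sm H$ is covered by countably many sets $U_{\{\al\}}$
contained in it, and these are disjoint from $\varphi(A)$. Therefore
$\la(\varphi(A))\le\la(H)=\la^*(A)$.
\end{proof}

In particular \cite[Question 4.6]{EM} has a positive answer under CH, and also
in the Sacks model, where $\cof(\iN)=\om_1<2^\om$ \cite{BJ}.

\begin{corollary}\label{c:cof}
If $\cof(\iN)=\om_1$, then there is a monotone $G_\de$ hull operation on
$\iP(X)$.
\end{corollary}

\begin{proof}
By the results above it suffices to find a Lindel\"of thinning of a base. List
a base without repetitions as $(K_\al)$, using countable ordinals as indices,
and let $(N_\al)_{\al<\om_1}$ be increasing and cofinal in $\iN$. Write $d(S)$
for the set of density points of $S$, and put
$K_\al'=(K_\al\cap d(K_\al))\sm N_\al$. This is a thinning by the Lebesgue
density theorem.

Given a subfamily $\iF$ of the base, take a countable $\iF_0\su\iF$ whose union
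$B$ has the largest possible measure. For $K\in\iF$ the set $K\sm B$ is null,
so $d(K)\su d(B)$. Choose $\gamma<\om_1$ with $d(B)\sm B\su N_\gamma$. Then
$K_\al'\su B$ whenever $K_\al\in\iF$ and $\al\ge\gamma$. It remains to add to
$\iF_0$ the countably many $K_\al\in\iF$ with $\al<\gamma$.
\end{proof}

\section{Monotone hulls in forcing extensions}\label{s:forcing}

This section has two results. The first shows that the hypothesis of Corollary
\ref{c:cof} is not necessary.

\begin{theorem}\label{t:large}
Let $\nu=\nu^{<\nu}$ be uncountable. In some ccc extension Martin's Axiom for
$\si$-linked posets holds, $\add(\iN)=2^\om=\nu$, and there is a monotone
$G_\de$ hull operation on $\iP(X)$.
\end{theorem}

The second shows that the class in Theorem \ref{t:main}(2) is optimal for both
choices of the domain. Indeed, each of the classes $\mathbf\Sigma^0_\al$,
$\mathbf\Pi^0_\al$, $\mathbf\Delta^0_\al$ either contains $G_{\de\si}$ or is
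contained in $F_{\si\de}$.

\begin{theorem}\label{t:sharp}
In some ccc extension there is a monotone $G_{\de\si}$ hull operation on
$\iP(X)$, but there is no monotone $F_{\si\de}$ hull operation on $\iN$. In
particular, there is no monotone $G_\de$ hull operation on $\iN$ in this model.
\end{theorem}

Both models are finite support iterations along a partial order. This method
goes back to Hechler \cite{He}, and was applied to the null ideal in \cite{BK}
and \cite{RS}. The idea of excluding long chains from an extension by using an
index order without long chains appears, for $\om^\om$, in Farah's work
\cite{Fa}. Borel sets are reinterpreted in larger models through their codes.

Let $(Q,<)$ be a well-founded strict partial order and $\dn a=\{b:b<a\}$. Call
$A\su Q$ \emph{initial} if $\dn a\su A$ for all $a\in A$. Recursively we are
given $\PP_{\dn a}$-names $\dot{\mathbb S}_a$ for $\si$-linked posets. For
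initial $A$, the poset $\PP_A$ consists of the finite functions $p$ with
$\dom p\su A$ such that each $p(a)$ is a $\PP_{\dn a}$-name for an element of
$\dot{\mathbb S}_a$. (As usual, we fix a set of representatives of such names.)
We let $p\le q$ if $\dom p\supseteq\dom q$ and
$p\rest\dn a\Vdash p(a)\le q(a)$ for all $a\in\dom q$.

If $r\in\PP_A$ and $r\le p\rest A$, then $r\cup p\rest(Q\sm A)$ extends $p$ and
$r$. So $\PP_A$ is a complete subposet of $\PP=\PP_Q$, and restriction is a
projection. For $G$ generic for $\PP$ over the ground model $V$ we write
$V_A=V[G\cap\PP_A]$. We shall use the following amalgamation property.

\begin{itemize}
\item[$(*)$]
Let $A$ be initial, let $p,q\in\PP$, and let $r\in\PP_A$ extend $p\rest A$ and
$q\rest A$. Suppose that for each $a\in(\dom p\cap\dom q)\sm A$, every common
extension of $r\rest\dn a$, $p\rest\dn a$ and $q\rest\dn a$ in $\PP_{\dn a}$
forces that $p(a)$ and $q(a)$ are compatible. Then $p$ and $q$ have a common
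extension $s$ with $s\rest A=r$ and $\dom s=\dom r\cup\dom p\cup\dom q$.
\end{itemize}
To see this, define $s(a)$ for $a\notin A$ as follows. If only one of $p(a)$,
$q(a)$ is defined, take that one. If both are, take a name for a common
extension if there is one, and for $p(a)$ otherwise. By induction on $a$, the
condition $s\rest\dn a$ extends $p\rest\dn a$ and $q\rest\dn a$, and forces that
$s(a)$ extends whichever of $p(a)$, $q(a)$ are defined.

For each $a$ fix a name for a map that attaches to every element of
$\dot{\mathbb S}_a$ a \emph{label} from a countable set in $V$, in such a way
that elements with equal labels are compatible. Call $p$ \emph{determined} if
$p\rest\dn a$ decides the label of $p(a)$ for all $a\in\dom p$.

Determined conditions are dense in each $\PP_A$. Indeed, extend $<$ to a
well-order of $Q$. By induction on the last element $a$ of $\dom p$, there is a
determined extension of $p$ with the same last element: extend $p\rest\dn a$ to
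decide the label of $p(a)$, and apply the inductive hypothesis to the part of
the new condition before $a$. By $(*)$ with $A=\emptyset$, two determined
conditions are compatible if their labels agree on their common domain. So
$\PP$ is ccc by the $\Delta$-system lemma.

The \emph{amoeba poset} with parameter $0<\eps\le1$ consists of the open sets
$U\su X$ with $\la(U)<\eps$, ordered by reverse inclusion. We label $U$ by a
pair $(R,u)$, where $R$ is a finite union of rational intervals, $u>0$ is
rational, $\la(U\sm R)<u$ and $\la(R)+3u<\eps$. Then
\begin{equation}\label{e:slack}
\la(U_0\cup U_1\cup O)<\eps\quad\text{if $U_0,U_1$ have label $(R,u)$ and }\la(O)<u .
\end{equation}
In an amoeba poset we always take the union as the common extension in $(*)$.
Call $a$ an \emph{amoeba coordinate} if $\dot{\mathbb S}_a$ names the amoeba
poset of $V_{\dn a}$ with a fixed rational parameter $\eps_a$. In this case let
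$O_a$ be the union of the values of the names $p(a)$, $p\in G$. It is open and
$\la(O_a)\le\eps_a$. By genericity it contains every Borel nullset coded in
$V_{\dn a}$.

\begin{lemma}\label{l:pos}
Suppose that
\begin{enumerate}
\item[(i)] for every $\eps>0$, every countable subset of $Q$ is contained in
$\dn a$ for some amoeba coordinate $a$ with $\eps_a<\eps$;
\item[(ii)] for every sequence $(a_\xi)_{\xi<\om_1}$ in $Q$ there are
$\eta<\xi$ with $\dn a_\eta\su\dn a_\xi$.
\end{enumerate}
Then in $V[G]$ there is a monotone $G_{\de\si}$ hull operation on $\iP(X)$.
\end{lemma}

\begin{proof}
By (i) and the ccc, for every $F_\si$ set $K$ in $V[G]$ we can choose amoeba
coordinates $a_n(K)$ $(n\ge1)$ with parameter less than $1/n$ such that $K$ is
coded in $V_{\dn a_n(K)}$. Put $K'=K\sm\bigcap_nO_{a_n(K)}$. By Theorem
\ref{t:main} it is enough to show that this thinning is Lindel\"of. If it is
not, then there are amoeba coordinates $a_\xi$ and $F_\si$ sets $K_\xi$ coded
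in $V_{\dn a_\xi}$ with
\begin{equation}\label{e:bad}
K_\xi\sm O_{a_\xi}\not\su K_\eta\qquad(\eta<\xi<\om_1).
\end{equation}

Let $p$ force this about names $\dot a_\xi$, $\dot K_\xi$, and work in $V$. For
each $\xi$ choose $a_\xi\in Q$, a $\PP_{\dn a_\xi}$-name $\dot C_\xi$ for an
$F_\si$ set, and a determined $p_\xi\le p$ with $a_\xi\in\dom p_\xi$ that forces
$\dot a_\xi=a_\xi$ and $\dot K_\xi=\dot C_\xi$. Let $(R_\xi,u_\xi)$ be the label
of $p_\xi$ at $a_\xi$. Replace $p_\xi\rest\dn a_\xi$ by a determined extension
in $\PP_{\dn a_\xi}$ that forces $\la(\dot C_\xi\triangle D_\xi)<u_\xi/2$ for
some finite union $D_\xi$ of rational intervals. The condition $p_\xi$ remains
determined, with the same label at $a_\xi$.

Passing to an uncountable set of indices, we may assume that the domains of the
$p_\xi$ form a $\Delta$-system, that their labels agree on its root, and that
$(R_\xi,u_\xi,D_\xi)=(R,u,D)$ for all $\xi$. Take $\eta<\xi$ as in (ii), put
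$a=a_\xi$, and let $s$ be the common extension of $p_\eta$ and $p_\xi$ given by
$(*)$ with $A=\emptyset$. Both $\dot C_\eta$ and $\dot C_\xi$ are
$\PP_{\dn a}$-names, and $s\rest\dn a$ forces
$\la(\dot C_\xi\sm\dot C_\eta)<u$. So there is a $\PP_{\dn a}$-name $\dot O$
that is forced by $s\rest\dn a$ to be an open set of measure less than $u$
containing $\dot C_\xi\sm\dot C_\eta$.

Now $s\rest\dn a$ forces that $s(a)$ is the union of at most two sets with
label $(R,u)$. By \eqref{e:slack} we may extend $s$ by replacing $s(a)$ with
$s(a)\cup\dot O$. The resulting condition forces
$\dot K_\xi\sm O_{a_\xi}\su\dot K_\eta$, contrary to \eqref{e:bad}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:large}]
Let $Q=\nu$, and take the usual iteration that forces Martin's Axiom for
$\si$-linked posets together with $2^\om=\nu$, arranging that amoeba
coordinates with parameter $1/n$ occur cofinally often for each $n$. Then
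$\add(\iN)=\cof(\iN)=\nu$ in the extension \cite{BJ}. Apply Lemma \ref{l:pos}
and Theorem \ref{t:gd}.
\end{proof}

For Theorem \ref{t:sharp} let $Q=\om_1\times\om_2$, ordered by
\[
(\xi,\al)<(\zeta,\beta)\iff \xi<\zeta\ \text{ and }\ \al\le\beta .
\]
It is essential that the first inequality is strict. Every $(\zeta,\beta)$ is an
amoeba coordinate, with parameter $2^{-n}$ if $\beta=\gamma+n$, where $n<\om$
and $\gamma$ is zero or a limit ordinal. Since
$\dn(\zeta,\beta)=\zeta\times(\beta+1)$, both hypotheses of Lemma \ref{l:pos}
hold; for (ii), pass to a subsequence on which both coordinates are
nondecreasing.

For $\zeta<\om_1$ and $\rho<\om_2$ consider the initial set
\[
A(\zeta,\rho)=(\zeta\times\om_2)\cup(\om_1\times\rho),
\]
and write $\PP(\zeta,\rho)$ and $V(\zeta,\rho)$ for the corresponding poset and
model. By the ccc, each real of $V[G]$ lies in some $V(\zeta,0)$, and also in
some $V(0,\rho)$.

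Let $\dot C$ be a $\PP(\zeta,\rho)$-name for a closed subset of $X$. In $V$ fix,
for each rational interval $I$, an antichain $W_I$ that is maximal among the
conditions of $\PP(\zeta,\rho)$ forcing $\dot C\cap I\ne\emptyset$. Thus the
value of $\dot C$ meets $I$ if and only if the generic filter meets $W_I$. The
\emph{support} of $\dot C$ is the union of the domains of the members of
$\bigcup_IW_I$. It is countable.

We say that $H$ is \emph{nonmeager in} a closed set $C$ if $H\cap C$ is
nonmeager in the space $C$; in particular $C\neq\emptyset$. For a $G_\de$ set
$H$ this means that $H\cap C\cap J$ is dense in $C\cap J\ne\emptyset$ for some
rational interval $J$. The next lemma allows us to lower the first coordinate.

\begin{lemma}\label{l:desc}
Let $0<\zeta<\om_1$ and $\rho_0\le\rho\le\de<\om_2$. Let $C$ be a closed set with
a $\PP(\zeta,\rho_0)$-name $\dot C$ whose support $\Sigma$ satisfies
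$\Sigma\cap(\om_1\times\de)\su\om_1\times\rho$. Let $H$ be a $G_\de$ set coded
in $V(0,\de)$ that is nonmeager in $C$. Then, for some $\zeta'<\zeta$, the set
$H$ is nonmeager in a closed set coded in $V(\zeta',\rho)$.
\end{lemma}

\begin{proof}
Fix a $\PP(0,\de)$-name $\dot H$ for $H$. By $\mathbf\Sigma^1_1$ absoluteness
there are a rational interval $J$ and $p\in G\cap\PP(\zeta,\de)$ such that $p$
forces, in $\PP(\zeta,\de)$, that $\dot H\cap\dot C\cap J$ is dense in
$\dot C\cap J\ne\emptyset$. As $\dom p$ is finite, there is $\zeta'<\zeta$ such
that all elements of $\dom p\sm(\om_1\times\de)$ have first coordinate at most
$\zeta'$. Put $B=A(\zeta',\de)$. Each $a\in\dom p\sm B$ has first coordinate
exactly $\zeta'$, so
\begin{equation}\label{e:low}
\dn a\su A(\zeta',0)\qquad(a\in\dom p\sm B).
\end{equation}

Consider the quotient $\TT=\{q\in\PP(\zeta,\de):q\rest B\in G\}\in V_B$. A
condition $q\in\PP(\zeta,\de)$ has a common extension with $p$ in $\TT$ if and
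only if
\begin{equation}\label{e:comp}
\begin{gathered}
q\rest B\in G,\text{ and the values of $p(a)$ and $q(a)$ under $G$}\\
\text{are compatible for all }a\in(\dom p\cap\dom q)\sm B.
\end{gathered}
\end{equation}
Necessity follows from \eqref{e:low}, since a common extension $s\in\TT$
satisfies $s\rest\dn a\in G$ for these $a$. For sufficiency, use \eqref{e:low}
to choose $r\in G\cap\PP_B$ below $p\rest B$ and $q\rest B$ such that each
$r\rest\dn a$ forces the corresponding compatibility, and apply $(*)$.

Call a rational interval $I$ \emph{possible} if some $q\in W_I$ has a common
extension with $p$ in $\TT$. For $q\in W_I$ the assumption on $\Sigma$ gives
$q\rest B\in\PP(\zeta',\rho)$. Together with \eqref{e:low}, this shows that
\eqref{e:comp} can be evaluated in $V(\zeta',\rho)$ for these $q$. Hence the set
of possible intervals belongs to $V(\zeta',\rho)$, and the closed set
\[
C^*=X\sm\bigcup\{I: I\text{ is not possible}\}
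\]
is coded in that model.

Let $G'$ be $\TT$-generic over $V_B$ with $p\in G'$. Then $G'$ is
$\PP(\zeta,\de)$-generic over $V$ and agrees with $G$ on $\PP_B$, so it
interprets $\dot H$ as $H$. If $\dot C^{G'}$ meets $I$, then $G'$ meets $W_I$,
so $I$ is possible. Therefore $\dot C^{G'}\su C^*$. Taking
$G'=G\cap\PP(\zeta,\de)$, we see that $C^*\cap J\ne\emptyset$.

Now let $I\su J$ be any rational interval that meets $C^*$. It is possible, so
we can force with $\TT$ to obtain a filter $G'$ that contains $p$ and meets
$W_I$. In $V[G']$ the set $\dot C^{G'}$ meets $I$, and by the choice of $p$ so
does $H\cap\dot C^{G'}$. Hence $H\cap C^*\cap I\ne\emptyset$ in $V[G']$. This is
a $\mathbf\Sigma^1_1$ statement with parameters in $V_B$, so it holds in $V_B$
and in $V[G]$. Thus $H\cap C^*\cap J$ is dense in $C^*\cap J$, and $H$ is
nonmeager in $C^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sharp}]
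Work in $V[G]$. Lemma \ref{l:pos} gives a monotone $G_{\de\si}$ hull operation
on $\iP(X)$.

For $\rho<\om_2$ let $Z_\rho=\bigcap_{n<\om}O_{(0,\rho+n)}$, a null $G_\de$ set.
It contains every point of $X\cap V(0,\rho)$. Indeed, let $\dot x$ be a
$\PP(0,\rho)$-name for such a point, let $a=(0,\rho+n)$, and let $p$ be a
condition with $a\in\dom p$. Since $\dn a=\emptyset$, the name $p(a)$ denotes an
open set $U$ of the ground model. As $a\notin A(0,\rho)$, we can extend
$p\rest A(0,\rho)$ to force $\dot x$ into a particular rational interval of
length less than $\eps_a-\la(U)$, and then add this interval to $U$. The new
condition forces $\dot x\in O_a$. It follows that
\begin{equation}\label{e:com}
Z_\rho\text{ is comeager in every closed set coded in }V(0,\rho),
\end{equation}
because the points of $V(0,\rho)$ are dense in such a set.

For $\rho\le\beta<\om_2$ and $a=(1,\beta+\om+n)$ the nullset $Z_\rho$ is coded
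in $V_{\dn a}$, so it is contained in $O_a$, which has measure at most $2^{-n}$.
Hence the increasing sets $N_\beta=\bigcup_{\rho\le\beta}Z_\rho$ are null.

Suppose that $\varphi$ is a monotone $F_{\si\de}$ hull operation on $\iN$. Then
the sets $F_\beta=X\sm\varphi(N_\beta)$ $(\beta<\om_2)$ are nonempty,
$G_{\de\si}$ and decreasing. Let $\rk(\rho,\beta)$ be the least $\zeta<\om_1$
such that $F_\beta$ is nonmeager in some closed set coded in $V(\zeta,\rho)$.
It exists, since $F_\beta$ is nonmeager in each of its singletons. As a
function of $\beta$ it is a nondecreasing map from $\om_2$ to $\om_1$, so it is
eventually equal to some $\rk(\rho)<\om_1$. By \eqref{e:com} we have
$\rk(\rho)>0$. Choose $\rho_0$ for which $\zeta=\rk(\rho_0)$ is least.

For each $\de<\om_2$ choose a closed set $C_\de$ coded in $V(\zeta,\rho_0)$ in
which $F_\de$ is nonmeager, and a $\PP(\zeta,\rho_0)$-name for it, with support
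$\Sigma_\de$. If $\de>\rho_0$ has cofinality $\om_1$, then, $\Sigma_\de$ being
countable, there is $\rho\in[\rho_0,\de)$ with
$\Sigma_\de\cap(\om_1\times\de)\su\om_1\times\rho$. By Fodor's lemma a single
$\rho$ works for all $\de$ in a stationary set $S\su\om_2$.

Take $\beta$ with $\rk(\rho,\beta)=\rk(\rho)\ge\zeta$, and write
$F_\beta=\bigcup_mH_m$ with $G_\de$ sets $H_m$. Pick $\de\in S$ above $\beta$
such that all the $H_m$ are coded in $V(0,\de)$. Since $F_\de\su F_\beta$, some
$H_m$ is nonmeager in $C_\de$. Lemma \ref{l:desc} now gives
$\rk(\rho,\beta)<\zeta$, a contradiction.
\end{proof}

\section{Concluding remarks and open problems}\label{s:conc}

By Theorem \ref{t:sharp} the Borel and the $G_\de$ versions of the problem of
\cite{EM} are inequivalent, for nullsets as well as for measurable sets, and the
assumption $\add(\iN)=\cof(\iN)$ cannot be omitted from Theorem \ref{t:gd}. In
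our model the obstruction to $G_\de$ hulls is already present on $\iN$. We do
not know whether this is always so.

\begin{question}
Suppose that there are a monotone Borel hull operation on $\iL$ and a monotone
$G_\de$ hull operation on $\iN$. Must there be a monotone $G_\de$ hull operation
on $\iL$?
\end{question}

Nor do our arguments separate the classes $G_\de$ and $F_{\si\de}$.

\begin{question}
Does the existence of a monotone $F_{\si\de}$ hull operation on $\iN$, or on
$\iL$, imply the existence of a monotone $G_\de$ hull operation on the same
family?
\end{question}

\end{document}
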